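\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Individual Neumann--Poincar\'e eigenvalues]
{Which Neumann--Poincar\'e eigenvalues\\ does the ball locally minimise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

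\begin{abstract}
Let $\lambda_1^+\ge\lambda_2^+\ge\cdots$ be the positive Neumann--Poincar\'e eigenvalues, other than $1/2$, of a domain in $\R^d$, $d\ge3$. The ball is known to minimise $\lambda_1^+$ and all partial sums of this sequence. We determine every pair $(d,n)$ for which the ball is a local minimiser of the single eigenvalue $\lambda_n^+$. For $d\ge4$ this happens exactly when $n$ is the first index of a spherical eigenvalue cluster, and hence for infinitely many $n$. For $d=3$ it happens exactly when $n=1$ or $n=4$. In dimension three the ball is not even asymptotically optimal:
$$
   \limsup_{n\to\infty}\ \inf_\Omega\frac{\lambda_n^+(\Omega)}{\lambda_n^+(B)}<1,
$$
already among convex bodies of revolution in any $C^2$ neighbourhood of the ball $B$. Thus the analogue of P\'olya's eigenvalue conjecture is false. The proofs rest on a closed formula for the second variation of Martensen's cluster sums. Its sign is governed by the linearisation coefficients of Gegenbauer polynomials, which have a monotonicity property for $d\ge4$ that fails for $d=3$.
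\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Neumann--Poincar\'e operator $K^*_{\partial\Omega}$ encode the quasistatic plasmon resonances of a body $\Omega$, and they depend only on its shape \cite{Grieser,KPS}. Let $\Omega\subset\R^d$, $d\ge3$, be a bounded connected $C^{1,\alpha}$ domain. As in \cite{CS}, the equilibrium density has eigenvalue $1/2$, and $\lambda_1^+(\Omega)\ge\lambda_2^+(\Omega)\ge\cdots$ are the upper min--max values on densities of mean zero. For a ball $B$ they come in clusters. Let $m_k$ be the dimension of the space of spherical harmonics of degree $k$, and put $n_k:=m_0+\dots+m_{k-1}$. Then
\begin{equation}\label{eq:ball}
   \lambda_n^+(B)=\Lambda_k:=\frac{d-2}{2(2k+d-2)}
   \qquad(n_k\le n<n_{k+1},\ k\ge1).
\end{equation}
When $d=3$, we have $n_k=k^2$, each cluster has sum $1/2$, and $\lambda_n^+(B)\sim1/(4\sqrt n)$.

Martensen \cite{Martensen} proved that in $\R^3$ the cluster sums remain $1/2$ on every ellipsoid. Ando, Kang, Miyanishi, and Ushikoshi \cite{AKMU} showed that their first variations at the sphere vanish. Colbrook and Sadeghi \cite{CS} proved that the ball minimises $\lambda_1^+$ and $\lambda_1^++\dots+\lambda_d^+$, which settled the $1/6$-conjecture of Miyanishi and Suzuki \cite{MS}. Ando, Kang, Miyanishi, and Putinar \cite[Chapter~7]{AKMP} have since shown that it minimises every partial sum $\lambda_1^++\dots+\lambda_n^+$. It therefore also minimises the coefficient in the Weyl law \cite{MR} for the positive eigenvalues; see \cite[Chapter~8]{AKMP}.

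These results do not decide whether the ball minimises any individual eigenvalue beyond the first. The natural extension of the $1/6$ inequality would be
\begin{equation}\label{eq:polya}
   \lambda_{n_k}^+(\Omega)\ge\Lambda_k\qquad(k\ge1).
\end{equation}
In $\R^3$ this reads $\lambda_1^+\ge1/6$, $\lambda_4^+\ge1/10$, $\lambda_9^+\ge1/14$, and so on. It stands to the partial-sum inequalities as P\'olya's conjecture for the Laplacian stands to the Berezin--Li--Yau inequality. We decide, for every $k$ and every $d$, whether \eqref{eq:polya} holds near the ball.

For $Y\in C^{1,\alpha}(\Sph^{d-1})$, let
$$
   \Omega_Y:=\{\rho\omega:\omega\in\Sph^{d-1},\ 0\le\rho<e^{Y(\omega)}\}.
$$
We call the ball a \emph{local minimiser} of $\lambda_n^+$ if $\lambda_n^+(\Omega_Y)\ge\lambda_n^+(B)$ whenever $\norm Y_{C^1}$ is sufficiently small.

\begin{theorem}[Main theorem]\label{thm:main}
Let $d\ge3$ and $n\ge1$. The ball is a local minimiser of $\lambda_n^+$ if and only if
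\begin{equation}\label{eq:list}
   d=3\ \text{ and }\ n\in\{1,4\},
   \qquad\text{or}\qquad
   d\ge4\ \text{ and }\ n\in\{n_1,n_2,n_3,\dots\}.
\end{equation}
In these cases the only nearby domains with $\lambda_n^+(\Omega_Y)=\lambda_n^+(B)$ are balls. In all other cases there are polynomials $Y$, arbitrarily small in any $C^m$ norm, with $\lambda_n^+(\Omega_Y)<\lambda_n^+(B)$.
\end{theorem}

In particular, \eqref{eq:polya} is false in $\R^3$ for every $k\ge3$. The next theorem shows that it cannot be repaired by a lower-order correction.

\begin{theorem}[Failure at leading order]\label{thm:factor}
Let $d=3$ and $\varepsilon>0$. There is $q<1$ such that, for every sufficiently large $n$, some axially symmetric polynomial $Y$ with $\norm Y_{C^2}<\varepsilon$ satisfies
$$
   \lambda_n^+(\Omega_Y)\le q\,\lambda_n^+(B).
$$
\end{theorem}

For small $\varepsilon$, these domains are strictly convex.

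Both theorems come from one formula. Let $Y_\ell$ be the component of $Y$ of degree $\ell$. Let $G_j$ be the Gegenbauer polynomial of index $(d-2)/2$, scaled so that $G_j(1)=1$, and write
\begin{equation}\label{eq:p-def}
   G_kG_\ell=\sum_jp_{k\ell}(j)\,G_j.
\end{equation}
With normalised measure on the sphere, we prove that
\begin{equation}\label{eq:second}
   \sum_{n_k\le n<n_{k+1}}\lambda_n^+(\Omega_Y)
   =m_k\Lambda_k+\frac{m_k}{4(d-2)}\sum_{\ell}T_{k\ell}\norm{Y_\ell}_{L^2}^2
   +O\bigl(\norm Y_{C^1}\norm Y_{H^{1/2}}^2\bigr),
\end{equation}
where
\begin{equation}\label{eq:T-def}
   T_{k\ell}:=\sum_{0<|r|\le\ell}p_{k\ell}(k+r)\,
   \frac{(\ell^2-r^2)\bigl((\ell+d-2)^2-r^2\bigr)}{r}.
\end{equation}
The coefficients with $\ell\le2$ vanish, in agreement with similarity invariance and Martensen's identity. For $d\ge4$ we have $p_{k\ell}(k+r)\ge p_{k\ell}(k-r)$ for $r>0$, and all other coefficients are positive. For $d=3$ there is a close competition at $\ell=2k-1$: one finds $T_{2,3}=8/7$ but $T_{3,5}=-32/143$. A quadrature bound shows that $T_{k,2k-1}<0$ for all $k\ge3$. A perturbation of degree $2k-1$ then lowers the cluster sum, and a correction of second order lowers all members of the cluster at once. For Theorem~\ref{thm:factor} we use a corrugation of high degree $\ell$ and amplitude proportional to $\ell^{-2}$.

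General perturbation formulas for these eigenvalues are due to Grieser \cite{Grieser}; see also \cite{DLLM}. The use of second-order perturbations to exclude the ball goes back, for the planar Dirichlet Laplacian, to Berger \cite{Berger}. The effect at $\ell\approx2k$ is a relative of the Kohn anomaly at twice the Fermi momentum \cite{Kohn}. Periodic structures that improve on a semiclassical constant also occur in the Lieb--Thirring problem \cite{FGL}.

\section{The interior and exterior energies}\label{sec:energy}

Throughout, $\beta:=(d-2)/2$. Integrals without a stated domain, the product $\ip\cdot\cdot$, and the norm $\norm\cdot$ of a function refer to normalised measure on $\Sph^{d-1}$. The symbols $\nabla$ and $\Delta$ denote the spherical gradient and Laplacian. Let $\cH_j$ be the space of real spherical harmonics of degree $j$, and let $P_j$ be the projection onto it. Set
$$
   L_j:=j(j+2\beta),\qquad N:=\sum_jjP_j,\qquad
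   \norm f_{1/2}^2:=\ip f{(N+1)f}.
$$
Thus $-\Delta=L_j$ on $\cH_j$. We abbreviate
$$
   \delta:=\norm Y_{C^1},\qquad \eta:=\norm Y_{1/2}\le C\delta,
$$
and we always assume that $\delta$ is small.

Transfer $f\in H^{1/2}(\Sph^{d-1})$ to $\partial\Omega_Y$ by radial projection. Let $E_Y^-(f)$ and $E_Y^+(f)$ be the Dirichlet integrals, divided by $|\Sph^{d-1}|$, of its interior and decaying exterior harmonic extensions. Put $D_Y:=E_Y^-+E_Y^+$. Since $d\ge3$, each $f$ is the trace of a unique single-layer potential. By the jump relations, $E_Y^-/D_Y$ is the Rayleigh quotient of $\frac12I-K^*$ in the energy inner product \cite{KPS}. Constants correspond to the equilibrium density, so
\begin{equation}\label{eq:minmax}
   \lambda_n^+(\Omega_Y)=\frac12-a_n\quad(n\ge1),\qquad
   a_n:=\inf_{\dim F=n+1}\ \max_{0\ne f\in F}\frac{E_Y^-(f)}{D_Y(f)}\quad(n\ge0).
\end{equation}
The number of $n\ge0$ with $a_n<a$ is the negative index of the form $E_Y^--aD_Y$.

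To treat the two sides together, let $(\cE_Y,M)$ denote either of the pairs
$$
   (E_Y^-,\,N),\qquad(-E_Y^+,\,-N-2\beta).
$$
We use the same letter for a quadratic form and its polarisation. In both cases $\cE_0(f,g)=\ip{Mf}g$.

\begin{lemma}\label{lem:analytic}
In the norm of bounded forms on $H^{1/2}$, one has $\cE_Y=\cE_0+\cE_1+O(\delta^2)$, where $\cE_1=O(\delta)$ is linear in $Y$.
\end{lemma}

\begin{proof}
In the coordinates $x=e^{t+Y(\omega)}\omega$, the number $E_Y^\pm(f)$ is the minimum of
$$
   \int_{\pm t>0}\int e^{2\beta(t+Y)}\bigl(u_t^2+|\nabla u-u_t\nabla Y|^2\bigr)\dd\omega\dd t
$$
over the functions $u$ with trace $f$ in an energy space that does not depend on $Y$. This form is analytic in $Y\in C^1$, and for small $\delta$ it is uniformly coercive on functions with zero trace. The minimum is its Schur complement and is therefore analytic in $Y$.
\end{proof}

When one argument is a fixed spherical harmonic, the remainder can be estimated in terms of $\eta$.

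\begin{lemma}[Expansion on a cluster]\label{lem:tame}
Fix $k\ge0$, and let $\gamma$ be the eigenvalue of $M$ on $\cH_k$. For $f\in\cH_k$ with $\norm f=1$ and $g\in H^{1/2}$,
\begin{equation}\label{eq:first}
   \cE_Y(f,g)=\cE_0(f,g)+\int Y(\nabla f\cdot\nabla g-Mf\,Mg)+O(\delta\eta\norm g_{1/2}).
\end{equation}
The integral equals $\cE_1(f,g)$ and is $O(\eta\norm g_{1/2})$. On $\cH_k\times\cH_k$ one has $\cE_Y=\cE_0+\cE_1+\cE_2+O(\delta\eta^2)$, where $\cE_2=O(\eta^2)$ is quadratic in $Y$ and
\begin{equation}\label{eq:trE2}
   \Tr\cE_2=2\beta^2\gamma m_k\norm Y^2+\gamma^2\Tr\bigl(P_kY(M-\gamma)YP_k\bigr).
\end{equation}
The implied constants depend only on $d$ and $k$.
\end{lemma}

\begin{proof}
We have $\gamma(\gamma+2\beta)=L_k$. The function $|x|^\gamma f(x/|x|)$ is harmonic on the relevant side of $\partial\Omega_Y$ and has trace $e^{\gamma Y}f$. Put $\Phi(t):=\int_0^te^{(\gamma+2\beta)s}\dd s$. Green's identity and an integration by parts on the sphere give
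$$
   \cE_Y(e^{\gamma Y}f,g)
   =\int e^{(\gamma+2\beta)Y}(\gamma f-\nabla Y\cdot\nabla f)\,g
   =\gamma\ip fg+\int\Phi(Y)\nabla f\cdot\nabla g.
$$
With $w:=(e^{\gamma Y}-1)f$, this becomes
\begin{equation}\label{eq:exact}
   \cE_Y(f,g)=\gamma\ip fg+\int\Phi(Y)\nabla f\cdot\nabla g-\cE_Y(w,g).
\end{equation}
If a smooth function $\Psi$ vanishes to order $p\ge1$ at zero, the double-integral formula for the $H^{1/2}$ norm gives $\norm{\Psi(Y)}_{1/2}\le C\delta^{p-1}\eta$. Hence
$$
   \norm w_{1/2}\le C\eta,\qquad
   \norm{w-\gamma Yf}_{1/2}+\norm{\Phi(Y)-Y}_{1/2}\le C\delta\eta.
$$
By Lemma~\ref{lem:analytic}, $\cE_Y(w,g)=\ip w{Mg}+O(\delta\eta\norm g_{1/2})$. Since $\nabla$ and $M$ map $H^{1/2}$ to $H^{-1/2}$, we obtain \eqref{eq:first} and the bound on its integral. Linearity in $Y$ identifies that integral with $\cE_1(f,g)$.

Now let $g\in\cH_k$, and apply \eqref{eq:first} to the pair $(g,w)$ in the last term of \eqref{eq:exact}. As $\int|Y|^3\le\delta\eta^2$, the second expansion follows, with
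$$
   \cE_2(f,g)=\frac{\gamma+2\beta}2\int Y^2\nabla f\cdot\nabla g-\frac{\gamma^3}2\int Y^2fg
   -\gamma\int Y\nabla g\cdot\nabla(Yf)+\gamma^2\ip{Yg}{M(Yf)}.
$$
An orthonormal basis of $\cH_k$ satisfies $\sum f^2=m_k$, $\sum f\nabla f=0$, and $\sum|\nabla f|^2=m_kL_k$. The first three terms therefore have trace $(2\beta^2\gamma-\gamma^3)m_k\norm Y^2$, which proves \eqref{eq:trE2}.
\end{proof}

\section{The cluster matrix and the second variation}\label{sec:matrix}

Fix $k\ge1$ and put $\kappa:=k+\beta$. The coefficients in \eqref{eq:p-def} are given by Dougall's formula \cite[Theorem~6.8.2]{AAR}. They vanish unless $j=k+\ell-2t$ with $t\in\{0,\dots,\min(k,\ell)\}$. In that case, with $s=\ell-t$ and $u=k-t$,
\begin{equation}\label{eq:dougall}
   p_{k\ell}(j)=\frac{k!\,\ell!}{(2\beta)_k(2\beta)_\ell}\cdot
   \frac{(\beta)_s(\beta)_t}{s!\,t!}\cdot
   (j+\beta)\frac{(\beta)_u}{u!}\frac{(2\beta)_{u+\ell}}{(\beta)_{u+\ell+1}}.
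\end{equation}
Thus $p_{k\ell}$ is a probability distribution in $j$. We denote its expectation by $\EE$ and write $r:=j-k$, so that $L_j-L_k=r^2+2\kappa r$. Differentiating \eqref{eq:p-def} at $1$ and using $G_j'(1)=L_j/(d-1)$ gives
\begin{equation}\label{eq:mean}
   \EE[r^2+2\kappa r]=L_\ell.
\end{equation}
The kernel of $P_j$ is $m_jG_j(\omega\cdot\omega')$, and $p_{k\ell}(j)/m_j$ is symmetric in $j,k,\ell$. Consequently, for functions $Y$ and $Z$,
\begin{equation}\label{eq:HS}
   \Tr(P_kYP_jZP_k)=m_k\sum_\ell p_{k\ell}(j)\ip{Y_\ell}{Z_\ell}.
\end{equation}
We shall also use the factorisation
\begin{equation}\label{eq:factorise}
   (\ell^2-r^2)\bigl((\ell+2\beta)^2-r^2\bigr)=(r^2-L_\ell)^2-4\beta^2r^2.
\end{equation}

\begin{proposition}[Cluster matrix]\label{prop:matrix}
There are symmetric operators $R_1(Y)$ and $R_2(Y)=O(\eta^2)$ on $\cH_k$, respectively linear and quadratic in $Y$, with the following properties. If $\rho_1\ge\dots\ge\rho_{m_k}$ are the eigenvalues of $R_1(Y)+R_2(Y)$, then
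\begin{equation}\label{eq:reduction}
   \lambda_{n_k+i-1}^+(\Omega_Y)=\Lambda_k+\rho_i+O(\delta\eta^2),\qquad 1\le i\le m_k.
\end{equation}
Moreover,
\begin{equation}\label{eq:R}
   R_1(Y)=-\frac1{4\kappa}P_k(\Delta Y)P_k,\qquad
   \Tr R_2(Y)=\frac{m_k}{8\beta}\sum_\ell T_{k\ell}\norm{Y_\ell}^2.
\end{equation}
In particular, $\Tr R_1(Y)=0$ and \eqref{eq:second} holds.
\end{proposition}

\begin{proof}
Let $\theta:=k/(2\kappa)=\frac12-\Lambda_k$ and
\begin{equation}\label{eq:Q}
   Q_Y:=(k+2\beta)E_Y^--kE_Y^+=2\kappa(E_Y^--\theta D_Y).
\end{equation}
Write $Q_0,Q_1,Q_2$ for the terms supplied by Section~\ref{sec:energy}. Then $Q_0=2\beta(N-k)$. For $f\in\cH_k$ and $g\in\cH_j$,
\begin{equation}\label{eq:triple}
   \int Y_\ell\,\nabla f\cdot\nabla g=\frac{L_k+L_j-L_\ell}2\int Y_\ell fg.
\end{equation}
Inserting this in \eqref{eq:first} gives
\begin{equation}\label{eq:Q1}
   Q_1(f,g)=\sum_\ell\bigl(\kappa(r^2-L_\ell)+2\beta^2r\bigr)\int Y_\ell fg.
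\end{equation}
By Lemma~\ref{lem:tame}, the restriction of $D_Y$ to $\cH_k$ is the operator
\begin{equation}\label{eq:D}
   \widehat D=2\kappa(I+2\beta P_kYP_k)+O(\eta^2).
\end{equation}

For small $|s|$, consider $Q_Y-2\kappa sD_Y$ in the decomposition $H^{1/2}=\cH_k\oplus\cH_k^\perp$. Its block on $\cH_k^\perp$ is a small perturbation of $2\beta(N-k)$, so it is invertible and has negative index $n_k$. The off-diagonal blocks of $Q_Y$ and $D_Y$ are $O(\eta)$. Hence the Schur complement on $\cH_k$ is
$$
   \Sigma-2\kappa s\widehat D+O(|s|\eta^2),
$$
where $\Sigma$ is its value at $s=0$. Lemmas~\ref{lem:analytic} and~\ref{lem:tame} give $\Sigma=\Sigma_1+\Sigma_2+O(\delta\eta^2)$, with
\begin{equation}\label{eq:Sigma}
   \Sigma_1=\kappa P_k(\Delta Y)P_k,\qquad
   \Sigma_2=Q_2-\sum_{j\ne k}\frac{P_kQ_1P_jQ_1P_k}{2\beta(j-k)}.
\end{equation}
Define $R_1$ and $R_2$ by
$$
   -\frac1{2\kappa}\widehat D^{-1/2}\Sigma\widehat D^{-1/2}=R_1+R_2+O(\delta\eta^2).
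$$
For $s=O(\eta)$, the number of $n\ge0$ with $a_n<\theta+s$ is $n_k$ plus the negative index of $-(R_1+R_2+s)+O(\delta\eta^2)$. Taking $s=-\rho_i\pm C\delta\eta^2$ with $C$ large proves \eqref{eq:reduction}. By \eqref{eq:D} and \eqref{eq:Sigma}, $R_1$ is as stated and
\begin{equation}\label{eq:trR2}
   4\kappa^2\Tr R_2=-\Tr\Sigma_2+2\beta\Tr(P_kYP_k\Sigma_1).
\end{equation}

It remains to compute this trace. In the combination \eqref{eq:Q}, the first terms of \eqref{eq:trE2} cancel, and \eqref{eq:HS} gives
$$
   \Tr Q_2=-2\beta L_km_k\sum_\ell\EE[r]\norm{Y_\ell}^2.
$$
Therefore $-\Tr\Sigma_2=\frac{m_k}{2\beta}\sum_\ell J_\ell\norm{Y_\ell}^2$, where
$$
   J_\ell=4\beta^2L_k\EE[r]+\sum_{r\ne0}p_{k\ell}(k+r)\frac{\bigl(\kappa(r^2-L_\ell)+2\beta^2r\bigr)^2}r.
$$
By \eqref{eq:mean},
$$
   \sum_{r\ne0}p_{k\ell}(k+r)(r^2-L_\ell)=-2\kappa\EE[r]+L_\ell\,p_{k\ell}(k).
$$
Expanding the square, and using $L_k+\beta^2=\kappa^2$ and \eqref{eq:factorise}, we find
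$$
   J_\ell=\kappa^2T_{k\ell}+4\beta^2\kappa L_\ell\,p_{k\ell}(k).
$$
Finally, \eqref{eq:HS} gives $\Tr(P_kYP_k\Sigma_1)=-\kappa m_k\sum_\ell L_\ell\,p_{k\ell}(k)\norm{Y_\ell}^2$. The terms containing $p_{k\ell}(k)$ cancel in \eqref{eq:trR2}, and \eqref{eq:R} follows.
\end{proof}

\section{The sign of the second variation}\label{sec:sign}

It is immediate from \eqref{eq:T-def} and the parity condition $r\equiv\ell\pmod2$ that $T_{k\ell}=0$ for $\ell\le2$.

\begin{proposition}[Stable clusters]\label{prop:positive}
Suppose that $d\ge4$, or that $d=3$ and $k\le2$. There is $c=c(d,k)>0$ such that $T_{k\ell}\ge c\ell$ for all $\ell\ge3$.
\end{proposition}

\begin{proof}
The numerator in \eqref{eq:T-def} is even in $r$ and is positive for $|r|<\ell$. The middle factor in \eqref{eq:dougall} is also even in $r=s-t$. Let $d\ge4$, so that $\beta\ge1$. When $r$ increases by $2$, the index $u$ increases by $1$, and the last factor in \eqref{eq:dougall} is multiplied by
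$$
   \frac{j+2+\beta}{j+\beta}\cdot\frac{u+\beta}{u+1}\cdot\frac{u+\ell+2\beta}{u+\ell+\beta+1}>1.
$$
Hence $p_{k\ell}(k+r)\ge p_{k\ell}(k-r)$ for $r>0$, strictly whenever the left side is nonzero. It is nonzero for $r=\ell-2$. Pairing $r$ with $-r$ gives $T_{k\ell}>0$.

In any dimension, if $\ell\ge2k$ then no negative $r$ occurs, and the term $r=\ell-2$ again gives $T_{k\ell}>0$. For $d=3$ and $k\le2$, this leaves only
$$
   T_{2,3}=120\Bigl(\frac4{15}-\frac9{35}\Bigr)=\frac87.
$$
Finally, \eqref{eq:dougall} shows that $p_{k\ell}(k+\ell-2)$ has a positive limit as $\ell\to\infty$. The term $r=\ell-2$ is therefore bounded below by a positive multiple of $\ell$.
\end{proof}

\begin{proposition}[Unstable clusters]\label{prop:negative}
Let $d=3$.
\begin{enumerate}
\item[(i)] $T_{k,2k-1}<0$ for every $k\ge3$.
\item[(ii)] There is $\tau>0$ such that $T_{k\ell}\le-k^3/2$ whenever $\ell$ is odd and sufficiently large and $\ell<2k\le(1+\tau)\ell$.
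\end{enumerate}
\end{proposition}

\begin{proof}
Here the $G_j$ are the Legendre polynomials. Let $\ell<2k$ be odd and write $L:=L_\ell$. Only odd values of $r$ occur.

\emph{Removing the pole.} The Legendre function of the second kind,
$$
   \widetilde G_k(t)=\frac12\operatorname{p.v.}\int_{-1}^1\frac{G_k(s)}{t-s}\dd s,
$$
satisfies $\int_{-1}^1G_j\widetilde G_k\dd t=2/(L_j-L_k)$ when $j+k$ is odd \cite[\S14.17]{DLMF}. Hence
$$
   \EE\Bigl[\frac2{L_j-L_k}\Bigr]=\int_{-1}^1G_\ell G_k\widetilde G_k\dd t
   =\frac14\int_{-1}^1\!\int_{-1}^1\frac{G_\ell(t)-G_\ell(s)}{t-s}G_k(t)G_k(s)\dd s\dd t=0.
$$
The last equality holds because every monomial in the divided difference has degree less than $k$ in at least one variable. Since
$$
   \frac1r=\frac1{r+2k+1}+\frac{2k+1}{L_j-L_k},
$$
it follows from \eqref{eq:factorise} that
\begin{equation}\label{eq:g}
   T_{k\ell}=\EE[g(r)],\qquad g(r):=r^3-(2L+1)r+\frac{L^2}{r+2k+1}.
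\end{equation}

\emph{A quadrature bound.} Put $\xi:=L_j-L_k-L$. Differentiate \eqref{eq:p-def} up to three times at $1$, using
$$
   G_j'(1)=\frac{L_j}2,\qquad G_j''(1)=\frac{L_j(L_j-2)}8,\qquad
   G_j'''(1)=\frac{L_j(L_j-2)(L_j-6)}{48}.
$$
This gives
\begin{equation}\label{eq:moments}
   \EE[\xi]=0,\qquad\EE[\xi^2]=2L_kL,\qquad\EE[\xi^3]=-4L_kL.
\end{equation}
The variable $\sigma:=(r+\kappa)^2$ differs from $\xi$ by a constant. Up to an affine function of $\sigma$, the function $g$ equals
$$
   \sigma^{3/2}-(2L+1-3\kappa^2)\,\sigma^{1/2}+\frac{L^2}{\kappa+\sqrt\sigma}.
$$
The last term is completely monotone. If $2L+1\ge3\kappa^2$, then $g$ has positive fourth derivative with respect to $\xi$.

Suppose that $\xi$ takes values in $[\xi_-,\xi_+]$, and let $\xi_0$ be an interior point. The cubic that interpolates $g$ at $\xi_-,\xi_0,\xi_0,\xi_+$ lies above $g$ on this interval, by the Hermite remainder formula. If in addition
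\begin{equation}\label{eq:node}
   \EE[(\xi-\xi_-)(\xi-\xi_0)(\xi-\xi_+)]=0,
\end{equation}
this cubic has the same expectation as the quadratic interpolant at the three nodes. Thus $T_{k\ell}$ is at most the corresponding three-point quadrature sum. This is the classical Chebyshev--Markov argument.

\emph{Proof of (i).} For $k=3$ and $\ell=5$, the values of $p_{k\ell}$ at $j=2,4,6$ are $\frac{50}{231}$, $\frac{180}{1001}$, and $\frac7{33}$. Thus
$$
   T_{3,5}=840\Bigl(\frac{180}{1001}-\frac{50}{231}\Bigr)+144\cdot\frac7{33}=-\frac{32}{143}.
$$
Let $k\ge4$ and $\ell=2k-1$, so that $L=2k(2k-1)$ and $2L+1\ge3\kappa^2$. The extreme values $r=-1$ and $r=\ell$ correspond to $\xi_-=-4k^2$ and $\xi_+=L$. By \eqref{eq:moments}, condition \eqref{eq:node} holds for $\xi_0=-2(k+1)$, and the quadrature weights are
$$
   w_-=\frac{(k+1)(2k-1)}{(2k+1)(4k-1)},\quad
   w_0=\frac{k^2(2k-1)}{(2k+1)(2k^2+1)},\quad
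   w_+=\frac{k(k+1)(2k+1)}{(2k^2+1)(4k-1)}.
$$
The middle node corresponds to $r_0=(5k^2-3k-\frac74)^{1/2}-k-\frac12$. Since $g(-1)=(2k+1)L$ and $g(\ell)=-\frac12(2k+1)L$, we obtain
\begin{equation}\label{eq:T-bound}
   T_{k,2k-1}\le w_0\bigl(g(r_0)+\Theta\bigr),\qquad
   \Theta:=\frac{(k+1)(2k+1)(4k^3-8k^2+3k-2)}{k(4k-1)}.
\end{equation}
The identity $k(4k-1)(k-\frac53)-(4k^3-8k^2+3k-2)=\frac13(k^2-4k+6)$ gives
$$
   \Theta\le(k+1)(2k+1)\bigl(k-\tfrac53\bigr)\le2k^3-\tfrac13k^2-4k.
$$
For $k\ge4$ we have $\frac65(k-1)\le r_0\le\frac54k$, and $g$ decreases on $[0,\frac54k]$. Therefore
\begin{align*}
   g(r_0)&\le\frac{216}{125}(k-1)^3-\frac65(8k^2-4k+1)(k-1)+\frac{20k^2(2k-1)^2}{16k-1}\\
   &\le-2.872\,k^3+4.816\,k^2-0.816\,k.
\end{align*}
Here we bounded the last fraction by $5k^3-4.4\,k^2$, which is valid for $k\ge4$. Adding the two estimates gives
$$
   g(r_0)+\Theta\le-k\,(0.87\,k^2-4.5\,k+4.8)<0\qquad(k\ge4),
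$$
and (i) follows from \eqref{eq:T-bound}.

\emph{Proof of (ii).} Take any sequence with $k\to\infty$, $\ell<2k$ odd, and $\ell/k\to2$. The variable $\zeta=\xi/k^2$ takes values in $[-4-o(1),4+o(1)]$, and its first three moments tend to $0,8,0$. Moreover, $g/k^3$ converges uniformly on a neighbourhood of $[-4,4]$ to
$$
   g_\infty(\zeta)=\varrho^3-8\varrho+\frac{16}{\varrho+2},\qquad\varrho=\sqrt{5+\zeta}-1.
$$
This function also has positive fourth derivative. Its cubic majorant with nodes $-4,0,0,4$ yields
$$
   \limsup\frac{T_{k\ell}}{k^3}\le\frac14g_\infty(-4)+\frac12g_\infty(0)+\frac14g_\infty(4)
   =2\sqrt5-5<-\frac12.
$$
Since the sequence was arbitrary, (ii) follows.
\end{proof}

\section{The classification}\label{sec:class}

By \eqref{eq:HS} and \eqref{eq:R},
\begin{equation}\label{eq:R1-norm}
   \Tr\bigl(R_1(Y)^2\bigr)=\frac{m_k}{16\kappa^2}\sum_\ell L_\ell^2\,p_{k\ell}(k)\norm{Y_\ell}^2.
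\end{equation}
The coefficients on the right are positive exactly for $\ell=2,4,\dots,2k$.

\begin{theorem}[Local stability]\label{thm:stable}
Suppose that $d\ge4$, or that $d=3$ and $k\le2$. There are $c,\delta_0>0$, depending on $d$ and $k$, such that
$$
   \lambda_{n_k}^+(\Omega_Y)\ge\Lambda_k+c\norm Y_{1/2}^2
$$
whenever $\norm Y_{C^1}\le\delta_0$, $\int Y=0$, and the barycentre of $\Omega_Y$ is the origin.
\end{theorem}

\begin{proof}
We have $Y_0=0$. The barycentre condition is $\int e^{(d+1)Y}\omega=0$, so $\norm{Y_1}\le C\delta\eta$. By \eqref{eq:reduction}, it suffices to show that $\rho_1\ge c\eta^2$.

Suppose that $\norm{Y_2}_{1/2}\ge\eta/2$. The operator $R_1(Y)$ has trace zero, so by \eqref{eq:R1-norm} its largest eigenvalue is at least $c\eta$. Hence $\rho_1\ge c\eta-C\eta^2$, which is enough. Otherwise $\sum_{\ell\ge3}\norm{Y_\ell}_{1/2}^2\ge\eta^2/2$. In this case Proposition~\ref{prop:positive} gives $\rho_1\ge\Tr R_2(Y)/m_k\ge c\eta^2$.
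\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\norm Y_{C^1}$ is small, a translation and a dilation take $\Omega_Y$ to a domain $\Omega_{Y'}$ that is normalised as in Theorem~\ref{thm:stable} and has $\norm{Y'}_{C^1}\le C\norm Y_{C^1}$. The spectrum is unchanged. This proves local minimality in the cases \eqref{eq:list}, and equality forces $Y'=0$.

Next let $n_k<n<n_{k+1}$, in any dimension. Fix $e\in\Sph^{d-1}$ and put
$$
   X(\omega):=\sum_{\ell=1}^{2k}\frac{m_\ell}{L_\ell}G_\ell(e\cdot\omega).
$$
For $f,g\in\cH_k$, the reproducing property gives $\int(-\Delta X)fg=f(e)g(e)-\ip fg$. Thus all eigenvalues of $R_1(X)$ except the largest equal $-1/(4\kappa)$. By \eqref{eq:reduction},
$$
   \lambda_n^+(\Omega_{\varepsilon X})=\Lambda_k-\frac\varepsilon{4\kappa}+O(\varepsilon^2)<\Lambda_k
$$
for small $\varepsilon>0$.

There remains the case $d=3$, $n=k^2$, $k\ge3$. Choose $X\in\cH_{2k-1}$ with $\norm X=1$. By \eqref{eq:R1-norm}, $R_1(X)=0$, and $R_1$ is injective on $\cH_2\oplus\cH_4\oplus\dots\oplus\cH_{2k}$. This space has dimension $2k^2+3k$, as does the space of trace-free symmetric operators on $\cH_k$. It therefore contains a polynomial $Z$ such that $R_1(Z)$ cancels the trace-free part of $R_2(X)$. By \eqref{eq:R},
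$$
   R_1(Z)+R_2(X)=\tfrac14T_{k,2k-1}\,I.
$$
For $Y=\varepsilon X+\varepsilon^2Z$, every eigenvalue in the $k$th cluster is then
$$
   \Lambda_k+\tfrac14T_{k,2k-1}\,\varepsilon^2+O(\varepsilon^3).
$$
By Proposition~\ref{prop:negative}(i), this is less than $\Lambda_k$ for small $\varepsilon\ne0$.
\end{proof}

\section{Failure of the P\'olya bound at leading order}\label{sec:factor}

In this section $d=3$. The perturbations needed for Theorem~\ref{thm:factor} mix many clusters, so we work with a smoothed counting function. Let $\ell\to\infty$ through odd integers, put $h:=1/\ell$, and define
$$
   y:=\sqrt\ell\,\sin^2\vartheta\;G_\ell(\cos\vartheta),
$$
where $\vartheta$ is the polar angle. This is a combination of $\sqrt\ell\,G_{\ell-2}$, $\sqrt\ell\,G_\ell$, and $\sqrt\ell\,G_{\ell+2}$ with bounded coefficients. Bernstein's bound and Laplace's formula for Legendre polynomials \cite[Theorems~7.3.3 and~8.21.2]{Szego} show that, uniformly on the sphere,
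\begin{equation}\label{eq:y}
   y=\sqrt{2/\pi}\,\sin^{3/2}\vartheta\,\cos\bigl((\ell+\tfrac12)\vartheta-\tfrac\pi4\bigr)+o(1).
\end{equation}
Thus $y$ is uniformly bounded and $\norm y\ge c>0$. Also $h^2\Delta y=-y+O(h^{1/2})$ uniformly, and $\norm y_{C^m}\le C_m\ell^m$ by Bernstein's inequality for derivatives.

Define self-adjoint operators on $L^2(\Sph^2)$ by
$$
   V:=h^2\bigl([N,[N,y]]+\Delta y\bigr),\qquad H_v:=hN+vV,
$$
where $y$ and $\Delta y$ act by multiplication. The map $t\mapsto e^{itN}ye^{-itN}$ is an operator-valued trigonometric polynomial of degree at most $\ell+2$, bounded by $\norm y_\infty$. Bernstein's inequality for its second derivative shows that $V$ is bounded uniformly in $h$. We take $v>0$ so small that $vV$ has norm at most $1$ for all $h$. Let $\nu_h$ be $h^2$ times the eigenvalue counting measure of $H_v$. It is supported in $[-1,\infty)$, and $\nu_h([-1,t])\le C(2+t)^2$.

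\begin{lemma}[Density of states]\label{lem:dos}
For fixed $v$, the measures $\nu_h$ converge vaguely to a measure $\nu$ as $h\to0$.
\end{lemma}

\begin{proof}
In view of the bound on $\nu_h$, it suffices to show that $h^2\Tr(H_v-z)^{-3}$ converges for every $z<-2$. Let $\mathcal R=(hN-z)^{-1}$, and denote Schatten norms by $\norm\cdot_p$. Then $\mathcal R$ has norm at most $1/2$, and $h^2\norm{\mathcal R}_3^3\le C$. The Neumann series expresses $h^2(H_v-z)^{-3}$ as a sum of words in $\mathcal R$ and $V$ that converges in trace norm, uniformly in $h$. Each word has at least three factors $\mathcal R$, and each $V$ stands between two of them. It is enough to treat one word.

By H\"older's inequality, we may replace $\mathcal R$ by $f(hN)$ with $f\in C_c^\infty(0,\infty)$, at the cost of an arbitrarily small error in the limit. This operator has rank $O(h^{-2})$, so errors that are small in operator norm are now harmless. By \eqref{eq:y}, we may replace $y$ and $-h^2\Delta y$ by $\operatorname{Re}(b\,e^{i\vartheta/h})$, with $b$ smooth and supported away from the poles. Expanding the commutators leaves products of operators $f_a(hN)$, with $f_a\in C_c^\infty(0,\infty)$, and of multiplications by $b\,e^{i\vartheta/h}$ and its conjugate. We smooth $\vartheta$ near the poles, outside the support of $b$.

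Since $N=(-\Delta+\frac14)^{1/2}-\frac12$, each $f_a(hN)$ is a semiclassical pseudodifferential operator with compactly supported symbol. Conjugation by $e^{i\vartheta/h}$ preserves this class and translates the principal symbol \cite[Chapters~11 and~14]{Zworski}. Each product therefore has the form $e^{im\vartheta/h}A_h$, where $m\in\mathbb Z$ and $A_h$ belongs to the same class, with principal symbol independent of $h$. On the diagonal, $h^2$ times the kernel of $A_h$ converges uniformly. Hence $h^2\Tr(e^{im\vartheta/h}A_h)$ converges if $m=0$, and it tends to zero by the Riemann--Lebesgue lemma if $m\ne0$.
\end{proof}

For $v=0$, the limit satisfies $\nu([-1,\mu])=\mu^2$ for $\mu\ge0$.

\begin{lemma}[A deficit of states]\label{lem:deficit}
For every sufficiently small $v>0$ there is $\mu_*>1/2$ with $\nu([-1,\mu_*])<\mu_*^2$.
\end{lemma}

\begin{proof}
With $\tau$ from Proposition~\ref{prop:negative}, fix $\frac12<\mu_1<\mu_2<\frac12(1+\tau)$. Choose $F\in C_c^\infty(\R)$ that equals $1$ on $[-1,\mu_1]$, is nonincreasing on $[\mu_1,\mu_2]$, and vanishes on $[\mu_2,\infty)$. With $\mathcal R_v=(H_v-z)^{-1}$, insert
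$$
   \mathcal R_v=\mathcal R_0-v\mathcal R_0V\mathcal R_0+v^2\mathcal R_0(V\mathcal R_0)^2-v^3\mathcal R_v(V\mathcal R_0)^3
$$
in the Helffer--Sj\"ostrand formula for $F(H_v)$ \cite[Chapter~14]{Zworski}. For $z$ in a bounded set, $\norm{\mathcal R_v}_4\le Ch^{-1/2}|\operatorname{Im}z|^{-1}$. The last term therefore contributes $O(v^3h^{-2})$ to the trace. The linear term integrates to a finite-rank operator, whose trace vanishes because $y$ is odd and so $P_kVP_k=0$. Evaluating the quadratic term in the eigenbasis of $N$ gives
$$
   \Tr F(H_v)=\Tr F(H_0)+v^2\sum_kF'(hk)\sum_{j\ne k}\frac{\norm{P_jVP_k}_2^2}{h(k-j)}+O(v^3h^{-2}).
$$
By \eqref{eq:HS} and \eqref{eq:factorise}, the coefficient of $v^2$ equals
$$
   h^3\sum_k|F'(hk)|\,(2k+1)\sum_{\ell'\in\{\ell-2,\ell,\ell+2\}}
   \bigl(T_{k\ell'}+\EE[r]\bigr)\norm{P_{\ell'}y}^2,
$$
where $\EE$ refers to $p_{k\ell'}$. For small $h$, Proposition~\ref{prop:negative}(ii) applies to every nonzero term. Since $|\EE[r]|\le\ell+2$ and $\norm y\ge c$, the coefficient is at most $-c'h^{-2}$, with $c'>0$ independent of $v$ and $h$. Multiplying by $h^2$ and letting $h\to0$, we obtain
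$$
   \int_{\mu_1}^{\mu_2}|F'(\mu)|\bigl(\nu([-1,\mu])-\mu^2\bigr)\dd\mu\le-c'v^2+Cv^3.
$$
The right side is negative for small $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Fix a small $v>0$, and take $\mu_*$ from Lemma~\ref{lem:deficit}. Choose $\mu\in(\frac12,\mu_*)$ and $q_0\in(0,1)$ with $\nu([-1,\mu_*])<q_0^2\mu^2$. Put $\kappa:=\mu\ell$. For large $\ell$, the operator $H_v$ has at most $q_0^2\kappa^2$ eigenvalues in $[-1,\mu_*]$.

Let
$$
   Y:=\frac v\mu h^2y.
$$
Then $\norm Y_{C^1}=O(h)$ and $\norm Y_{C^2}\le Cv$, so $\norm Y_{C^2}<\varepsilon$ if $v$ is small. Consider the form \eqref{eq:Q} with the real parameter $k=\kappa-\frac12$:
$$
   Q_Y=(k+1)E_Y^--kE_Y^+.
$$
Lemma~\ref{lem:analytic}, together with \eqref{eq:first} and \eqref{eq:triple} for harmonics of arbitrary degrees, gives
$$
   Q_Y=N-k+\kappa\bigl([N,[N,Y]]+\Delta Y\bigr)+\tfrac12(NY+YN)-kY+O(\kappa h^2)
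$$
as forms on $H^{1/2}$. Multiplication by $Y$ has norm $O(h)$ on $H^{1/2}$, and $k\norm Y_\infty=O(h)$. The last three terms are therefore $O(h)$ as forms on $H^{1/2}$. Since $h(N+1)\le H_v+2$, it follows that
$$
   hQ_Y\ge H_v-\mu-Ch(H_v+2).
$$
For small $h$, the right side is nonnegative on the spectral subspace $\{H_v>\mu_*\}$. Thus $Q_Y$ has negative index at most $q_0^2\kappa^2$. By \eqref{eq:minmax},
$$
   \lambda_n^+(\Omega_Y)\le\frac12-\frac k{2\kappa}=\frac1{4\kappa}
   \qquad\text{whenever }n\ge q_0^2\kappa^2.
$$
Given a large $n$, take the largest odd $\ell$ with $q_0\mu\ell\le\sqrt n$. Then $\lambda_n^+(\Omega_Y)\le(q_0+o(1))/(4\sqrt n)$. As $\lambda_n^+(B)\sim1/(4\sqrt n)$, the theorem holds with any $q\in(q_0,1)$.
\end{proof}

\begin{remark}[Global minimality]
Outside the list \eqref{eq:list}, Theorem~\ref{thm:main} excludes the ball as a global minimiser, even among convex bodies with analytic boundary. Within the list, global minimality holds for $n=1$ by \cite{CS}. For the other listed indices we prove only local minimality, in a neighbourhood that depends on $n$. In $\R^3$, exactly one case of the global question therefore remains open: whether $\lambda_4^+(\Omega)\ge1/10$ for every $\Omega$.
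\end{remark}

\begin{thebibliography}{99}

\bibitem{AKMP}
K. Ando, H. Kang, Y. Miyanishi, and M. Putinar, \emph{Geometric analysis on spaces of harmonic fields}, arXiv:2612.49808.

\bibitem{AKMU}
K. Ando, H. Kang, Y. Miyanishi, and E. Ushikoshi, \emph{The first Hadamard variation of Neumann--Poincar\'e eigenvalues on the sphere}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1073--1080.

\bibitem{AAR}
G. E. Andrews, R. Askey, and R. Roy, \emph{Special functions}, Cambridge University Press, 1999.

\bibitem{Berger}
A. Berger, \emph{The eigenvalues of the Laplacian with Dirichlet boundary condition in $\R^2$ are almost never minimized by disks}, Ann. Global Anal. Geom. \textbf{47} (2015), 285--304.

\bibitem{CS}
M. J. Colbrook and S. Sadeghi, \emph{A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension}, arXiv:2608.20466.

\bibitem{DLLM}
M. Dalla Riva, P. D. Lamberti, P. Luzzini, and P. Musolino, \emph{Shape sensitivity analysis of Neumann--Poincar\'e eigenvalues}, preprint, 2025.

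\bibitem{FGL}
R. L. Frank, D. Gontier, and M. Lewin, \emph{The periodic Lieb--Thirring inequality}, in Partial differential equations, spectral theory, and mathematical physics, EMS Press, 2021.

\bibitem{Grieser}
D. Grieser, \emph{The plasmonic eigenvalue problem}, Rev. Math. Phys. \textbf{26} (2014), 1450005.

\bibitem{KPS}
D. Khavinson, M. Putinar, and H. S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185} (2007), 143--184.

\bibitem{Kohn}
W. Kohn, \emph{Image of the Fermi surface in the vibration spectrum of a metal}, Phys. Rev. Lett. \textbf{2} (1959), 393--394.

\bibitem{Martensen}
E. Martensen, \emph{A spectral property of the electrostatic integral operator}, J. Math. Anal. Appl. \textbf{238} (1999), 551--557.

\bibitem{MR}
Y. Miyanishi and G. Rozenblum, \emph{Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry}, St. Petersburg Math. J. \textbf{31} (2020), 371--386.

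\bibitem{MS}
Y. Miyanishi and T. Suzuki, \emph{Eigenvalues and eigenfunctions of double layer potentials}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8037--8059.

\bibitem{DLMF}
F. W. J. Olver et al. (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{Szego}
G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Zworski}
M. Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
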